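\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\jj}{\mathbf j}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assum}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Metrics whose geodesics are products of exponentials]{Metrics whose geodesics are products of one-parameter subgroups: the classification in positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the invariant (pseudo)-Riemannian metrics on compact homogeneous spaces of positive Euler characteristic whose geodesics are orbits of finite products of one-parameter subgroups. Souris proved that metrics built from chains of subgroups have this property. We prove the converse, with a single exceptional family, which lives on $G_2/U(2)$. Every other invariant metric has a geodesic that is not recurrent. The classification extends to left-invariant metrics on compact Lie groups that are right-invariant under a maximal torus. We also prove the product formula without any assumption of reductivity, and show that its number of factors is optimal in general.
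\end{abstract}

\maketitle

\section{Introduction}

A natural problem in homogeneous geometry is to decide for which invariant metrics $\mu$ on $G/H$ all geodesics through the origin have the form
\begin{equation}\label{prod}
\gamma(t)=\exp(tX_1)\cdots\exp(tX_N)H,\qquad X_i\in\fr g .
\end{equation}
For $N=1$ these are the geodesic orbit metrics. They have been classified on flag manifolds (\cite{AA}), in positive Euler characteristic (\cite{AN}), and recently for all compact simple $G$ (\cite{CCYZ}).

For $N\geq 2$ the known results are mainly sufficient conditions. Extending work on two factors (see \cite{AS2}), Souris proved the following in \cite{So}. Let $\mu=\mu_0(A_\mu\cdot,\cdot)$, where $\mu_0$ is Riemannian and naturally reductive. If the eigenspaces $\fr m_1,\dots,\fr m_N$ of $A_\mu$ satisfy
\begin{equation}\label{sour}
[\fr m_i,\fr m_j]\subseteq\fr m_i\quad\text{for } i<j,
\end{equation}
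then the geodesics have the form (\ref{prod}). Every chain of subgroups between $H$ and $G$ produces such metrics. Jovanovi\'c, \v Sukilovi\'c and Vukmirovi\'c carried the formula over to degenerate Hamiltonians and sub-Riemannian geodesics (\cite{JSV}). The corresponding Euler equations go back to Bogoyavlenskii (\cite{Bo}). The only converse we know of concerns generalized Wallach spaces, with three factors that are linear combinations of the components of $\dot\gamma(0)$ (\cite{AS1}).

In this paper we replace the sufficient condition by a necessary and sufficient one for all spaces of positive Euler characteristic. Nothing is assumed about the number of factors, or about the way they depend on the geodesic. Call a geodesic \emph{recurrent} if $\dot\gamma(t_n)\to\dot\gamma(0)$ in the tangent bundle for some sequence $t_n\to+\infty$. For simple groups our main result reads as follows.

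\begin{theorem}\label{intro}
Let $G$ be a compact connected simple Lie group, let $H$ be a closed connected subgroup of maximal rank, and let $\mu$ be a $G$-invariant pseudo-Riemannian metric on $G/H$. Let $\mu_0$ be the normal metric. The following are equivalent.

\noindent (i) Every geodesic is an orbit of a finite product of one-parameter subgroups of a compact Lie group acting on $G/H$.

\noindent (ii) Every geodesic is recurrent.

\noindent (iii) One of the following holds:
\begin{itemize}
\item[(a)] there are subalgebras $\fr g=\fr k_1\supset\cdots\supset\fr k_N=\fr h$ such that $A_\mu$ is scalar on the orthogonal complement of $\fr k_{i+1}$ in $\fr k_i$, for each $i$;
\item[(b)] $G/H=G_2/U(2)$ is the Grassmannian of oriented planes in $\mathbb R^7$, and the eigenvalues of $A_\mu$ on its three isotropy summands, ordered as in Section \ref{tor}, satisfy $1/\lambda_1-4/\lambda_2+3/\lambda_3=0$.
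\end{itemize}
The group in (i) can be taken to be $G$ in case (a), and $SO(7)$ in case (b).
\end{theorem}

The full statement, Theorem \ref{class}, allows any compact connected $G$, and any $H$ and $\mu$ that are invariant under a maximal torus. It therefore also covers $G$ itself and the homogeneous torus bundles over flag manifolds. Two further results complement it. Theorem \ref{form} removes the naturally reductive metric from the hypotheses of \cite{So}, and Theorem \ref{sharp} shows that $N$ factors may be necessary, for every $N$.

The proof of the converse has two ingredients. The first is dynamical: recurrence forbids unstable equilibria of the Euler equation. We find such equilibria in a short list of subalgebras, most often by locating an Euler top or a Zhukovsky--Volterra gyrostat inside them. (For the stability of other Euler equations see, for example, \cite{FM}.) The second ingredient is combinatorial. The metric colours the roots of $G$, and we show that a colouring avoiding the unstable patterns comes from a chain. For type $A$ this is a known fact about complete graphs, which combines theorems of Gallai \cite{Ga} and Seinsche \cite{Se}; see \cite{Gu}. We extend it to all simply laced root systems, where exactly one new pattern appears, and then treat the other types. Gallai colourings of Coxeter systems were studied enumeratively in \cite{ABG}.

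\subsection{Structure of the paper}
Section \ref{prel} fixes the notation, and Section \ref{tor} describes the metrics that we classify. Section \ref{res} contains the precise statements. The product formula is proved in Section \ref{pform}. The unstable patterns are found in Section \ref{obs}, and the combinatorial result is proved in Section \ref{comb}. Section \ref{pclass} completes the classification. Section \ref{ex} deals with the number of factors and gives examples.

\section{Preliminaries and notation}\label{prel}

We use \cite{He} for Lie groups and root systems, and \cite{GS} for momentum maps.

\subsection{Invariant Hamiltonians}
Let $H$ be a closed subgroup of a Lie group $G$, and let $\fr h^\circ\subseteq\fr g^*$ be the annihilator of $\fr h$. Then $T^*(G/H)=G\times_H\fr h^\circ$, and the momentum map of $G$ is $[g,\eta]\mapsto\eta\circ\Ad(g^{-1})$. A $G$-invariant Hamiltonian is an $H$-invariant function $f$ on $\fr h^\circ$, and $df(\eta)\in\fr g/\fr h$. The momentum map is conserved and is injective on each fibre. Hence $[g(t),\eta(t)]$ is a trajectory of $f$ if and only if
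\begin{equation}\label{ham}
g^{-1}\dot g+\fr h=df(\eta)\quad\text{and}\quad \eta\circ\Ad(g^{-1})\ \text{is constant}.
\end{equation}
The geodesic flow of an invariant metric $\mu$ is the flow of $f_\mu(\eta)=\frac12\mu^{-1}(\eta,\eta)$.

\subsection{The Euler equation}
Let $G$ be compact. Fix an $\Ad$-invariant inner product $Q$ on $\fr g$, and identify $\fr h^\circ$ with $\fr m=\fr h^\perp$. Then $f_\mu(x)=\frac12Q(Bx,x)$, where $B=A_\mu^{-1}$ is symmetric and $H$-equivariant. The geodesics are the curves $g(t)H$ with
\begin{equation}\label{euler}
g^{-1}\dot g=Bx,\qquad \dot x=[x,Bx],\qquad x(t)\in\fr m .
\end{equation}
Here $[x,Bx]\in\fr m$ by equivariance (compare \cite[Theorem 4.1]{So}). At an equilibrium $x$ of the second equation, the linearisation is
\[
L_x:\fr m\to\fr m,\qquad L_xy=[x,By]+[y,Bx].
\]

\begin{definition}
The operator $B$ is \emph{stable} if the eigenvalues of $L_x$ lie on the imaginary axis for every $x\in\fr m$ with $[x,Bx]=0$.
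\end{definition}

Replacing $B$ by $aB+a'\operatorname{Id}$, with $a\neq0$, preserves the equilibria and multiplies $L_x$ by $a$. We use this freely to normalise eigenvalues.

\subsection{Coloured root systems}\label{col}
A \emph{subsystem} of a root system $R$ is a symmetric subset that contains every root which is a sum of two of its elements. We write $\langle\Sigma\rangle$ for the subsystem generated by $\Sigma\subseteq R$, $s_\alpha$ for the reflection in $\alpha$, and $W(\Sigma)$ for the group generated by the $s_\alpha$, $\alpha\in\Sigma$. If $R$ is simply laced, we normalise $(\alpha,\alpha)=2$; in this case $\langle\Sigma\rangle=W(\Sigma)\Sigma=R\cap\mathbb Z\Sigma$.

A \emph{colouring} is a function $b$ on $R$ with $b(-\alpha)=b(\alpha)$. A \emph{triangle} is a subsystem of type $A_2$, and it is \emph{rainbow} if it has three colours. In standard coordinates, the \emph{pair} $kl$ consists of the roots $e_k\pm e_l$. It is \emph{pure} if they have the same colour, and \emph{mixed} otherwise. Two further patterns will be important. Each has exactly two colours.

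A colouring of $A_3$ is a colouring of the edges of the complete graph on four vertices. It is a \emph{path colouring} if each colour forms a path of three edges. Equivalently, the three pairs of opposite edges have colours $(c,d)$, $(c,c)$, $(d,d)$ with $c\ne d$. In the realisation $A_3=D_3$, the pairs of opposite edges are the pairs $12$, $13$, $23$.

A colouring of $D_4$ is \emph{twisted} if, in some standard coordinates, one colour class consists of the following roots and their negatives:
\begin{equation}\label{tw}
\begin{aligned}
\alpha_1&=e_1-e_2,&\alpha_2&=e_2-e_4,&\alpha_3&=e_4-e_1,\\
\beta_1&=e_3-e_4,&\beta_2&=e_2+e_4,&\beta_3&=-e_2-e_3 .
\end{aligned}
\end{equation}
The pairs $13$ and $24$ are then pure and have different colours, and the other four pairs are mixed.

\begin{lemma}\label{pat}
(i) In a path or twisted colouring, any two roots of one colour are joined by a sequence of roots of that colour, in which consecutive roots lie in a triangle whose third side has the other colour.

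\noindent (ii) In any standard coordinates, a twisted colouring takes the form (\ref{tw}) after a signed permutation.
\end{lemma}

\begin{proof}
Part (i) is clear for paths. In (\ref{tw}), the product $(\alpha_i,\beta_j)$ equals $0,-1,1$ according as $j-i\equiv0,1,2\pmod 3$. For $i\neq j$, the third side of the triangle $\langle\alpha_i,\beta_j\rangle$ is not in the list. This proves (i) for the listed class. The map $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto-e_1$ interchanges the two classes, so (i) follows.

The same products show that $\alpha_i\mapsto\alpha_{i+1}$, $\beta_i\mapsto\beta_{i+1}$ defines an isometry $\tau$ of order three. The roots (\ref{tw}) generate $D_4$, so $\tau$ is an automorphism preserving the colouring. It sends the pair $24$ to $\{\alpha_3,\beta_3\}$, so it is not a signed permutation. The signed permutations have index three in $\operatorname{Aut}(D_4)$. Hence the powers of $\tau$ represent all cosets, which gives (ii).
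\end{proof}

\section{Torus-invariant metrics}\label{tor}

The classification applies in the following setting.

\begin{assum}\label{as}
The group $G$ is compact and connected, $T$ is a maximal torus, and $H$ is a closed connected subgroup normalised by $T$. The pseudo-Riemannian metric $\mu$ on $G/H$ is invariant under $G$ and under the right action $gH\mapsto gaH$, $a\in T$.
\end{assum}

Recall that $G/H$ has positive Euler characteristic exactly when $H$ contains a maximal torus. In that case every $G$-invariant metric satisfies the assumption.

Let $R$ be the root system of $(G,T)$, and let $\fr m_\alpha=\fr m_{-\alpha}\subset\fr g$ be the real root planes. They are irreducible and pairwise inequivalent $T$-modules. Hence there is a subsystem $R_H$ such that
\[
\fr h=(\fr h\cap\fr t)+\sum_{\alpha\in R_H}\fr m_\alpha,\qquad
\fr m=\fr t_0+\sum_{\alpha\notin R_H}\fr m_\alpha,\qquad \fr t_0=\fr t\cap\fr m .
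\]
The space $\fr t_0$ is central in $\fr h+\fr t$, since $[\fr t_0,\fr h]\subseteq\fr h\cap\fr m$. The operator $B$ preserves $\fr t_0$, and it acts on $\fr m_\alpha\subseteq\fr m$ by a scalar $b(\alpha)$. We give the roots of $R_H$ an extra colour $*$, and so obtain a colouring $b$ of $R$. Equivariance of $B$ gives
\begin{equation}\label{star}
b(\gamma+\alpha)=b(\gamma)\quad\text{whenever } \alpha\in R_H \text{ and } \gamma,\gamma+\alpha\in R .
\end{equation}

\begin{definition}
An irreducible component $R_0$ of $R$ is \emph{of chain type} if there are subsystems $R_0=R^1\supset\cdots\supset R^n=R_0\cap R_H$ such that $b$ is constant on each $R^i\setminus R^{i+1}$.
\end{definition}

Suppose that $R_0$ has type $G_2$ and that $R_0\cap R_H=\{\pm\delta\}$ with $\delta$ long. Let $\sigma$ be a short root orthogonal to $\delta$. By (\ref{star}), the colour of $\alpha\in R_0\setminus R_H$ depends only on $k=2|(\alpha,\sigma)|/(\sigma,\sigma)\in\{1,2,3\}$. Denote it by $b_k=1/\lambda_k$.

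\begin{definition}
Such a component is \emph{exceptional} if $b_1-4b_2+3b_3=0$.
\end{definition}

\section{Main results}\label{res}

\subsection{A product formula without reductivity}

\begin{theorem}\label{form}
Let $H$ be a closed subgroup of a Lie group $G$, and let $\fr g\supseteq\fr k_1\supseteq\cdots\supseteq\fr k_N\supseteq\fr h$ be $\Ad(H)$-invariant subalgebras. For each $i$ let $f_i$ be an $H$-invariant quadratic form on $\fr h^\circ$ that depends only on $\eta|_{\fr k_i}$. Assume that for all $\eta\in\fr h^\circ$ and all $i$ there is $X_i\in\fr k_i$ with
\begin{equation}\label{go}
X_i+\fr h=df_i(\eta),\qquad \eta([X_i,\fr k_i])=0 .
\end{equation}
Then the trajectory of $f=f_1+\cdots+f_N$ through $[e,\eta]$ is defined on $\mathbb R$ and projects to the curve (\ref{prod}). In particular, if $f=f_\mu$, then $\mu$ is complete and these curves are its geodesics through the origin.
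\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.2]{So}. Assume (\ref{sour}), and put $\fr k_i=\fr h+\fr m_i+\cdots+\fr m_N$. For $l<i\leq j,k$, natural reductivity gives $\mu_0([\fr m_j,\fr m_k]_{\fr m},\fr m_l)=\mu_0(\fr m_k,[\fr m_j,\fr m_l])=0$. Hence $\fr k_i$ is a subalgebra. Identify $\eta$ with $x\in\fr m$ by $\mu_0$, and let $x_i$ be the component of $x$ in $\fr m_i+\cdots+\fr m_N$. With $\lambda_i$ the eigenvalue of $A_\mu$ on $\fr m_i$, put $c_1=1/\lambda_1$ and $c_i=1/\lambda_i-1/\lambda_{i-1}$. The forms $f_i=\frac12c_i\mu_0(x_i,x_i)$ add up to $f_\mu$, and $X_i=c_ix_i$ satisfies (\ref{go}), again by natural reductivity.
\end{remark}

\subsection{The classification}
The next theorem is our central result, and it contains Theorem \ref{intro}.

\begin{theorem}\label{class}
Under Assumption \ref{as}, the following are equivalent.

\noindent (i) Every geodesic is an orbit of a finite product of one-parameter subgroups of a compact Lie group acting smoothly on $G/H$.

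\noindent (ii) Every geodesic is recurrent.

\noindent (iii) The operator $B$ is stable.

\noindent (iv) Every irreducible component of $R$ is of chain type or exceptional.

If these conditions hold, the number of factors in (i) can be bounded independently of the geodesic. The group can be taken to be $G$, with each exceptional factor $G_2$ replaced by $SO(7)$.
\end{theorem}

Thus, if no component is exceptional, all geodesics through the origin have the form (\ref{prod}) if and only if all components are of chain type. They are then given by (\ref{expl}) below. We do not decide whether the enlargement of $G_2$ to $SO(7)$ is necessary, and we do not claim a classification outside Assumption \ref{as}.

\subsection{The number of factors}

\begin{theorem}\label{sharp}
For every $N$ and all sufficiently large $n$, there is a left-invariant Riemannian metric on $U(n)$, satisfying Assumption \ref{as}, with the following property. Every geodesic through $e$ is a product of $N$ one-parameter subgroups of $U(n)$, and some geodesic is not a product of fewer.
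\end{theorem}

\section{Proof of Theorem \ref{form}}\label{pform}

The argument is the method of commuting collective Hamiltonians of Thimm \cite{Th} and Guillemin and Sternberg \cite{GS}. Fix $[g,\eta]$, choose $X_i$ as in (\ref{go}), and put
\[
g(t)=g\exp(tX_i),\qquad \eta(t)=\eta\circ\Ad(\exp tX_i).
\]
By (\ref{go}), $\eta(t)$ and $\eta$ agree on $\fr k_i$. Hence $\eta(t)\in\fr h^\circ$ and $df_i(\eta(t))=X_i+\fr h$. By (\ref{ham}), the curve $[g(t),\eta(t)]$ is a trajectory of $f_i$.

Thus the flow of $f_i$ is complete and preserves $f_j$ for $j\geq i$. The $N$ flows therefore commute, and their composition is the flow of $f$. Apply them to $[e,\eta]$ in the order $f_1,\dots,f_N$. The first $i-1$ flows do not change $\eta|_{\fr k_i}$, so the original vector $X_i$ still satisfies (\ref{go}) at step $i$. The resulting base point is (\ref{prod}).\qed

\section{Obstructions to recurrence}\label{obs}

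\subsection{Recurrence implies stability}
In this subsection $G$ is compact and $\mu$ is any invariant metric on $G/H$.

\begin{prop}\label{rec}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of Theorem \ref{class} hold.
\end{prop}

\begin{proof}
Let $\gamma(t)=a(t)\cdot\gamma(0)$, where $a(t)=\prod_i\exp(tX_i)$ lies in a compact group. By compactness there are $t_n\to+\infty$ with $\exp(t_nX_i)\to e$ for all $i$ simultaneously. Then $a(t_n+t)\to a(t)$ together with its derivative in $t$, so $\gamma$ is recurrent.

Suppose that $B$ is not stable. Since $L_{-x}=-L_x$, there is an equilibrium $x_0$ such that $L_{x_0}$ has an eigenvalue with negative real part. At such an equilibrium, hyperbolic or not, the stable manifold theorem (\cite[Chapter IX]{Ha}) gives a non-constant solution with $x(t)\to x_0$ as $t\to+\infty$. The natural map $T^*(G/H)\to\fr m/H$ is continuous. If the corresponding geodesic were recurrent, we would therefore have $x(0)\in\Ad(H)x_0$. But this orbit consists of equilibria, a contradiction.
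\end{proof}

Let $X,Y\in\fr m$ be eigenvectors of $B$ with eigenvalues $a\neq a'$. An \emph{axis} for $(X,Y)$ is an eigenvector $U\in\fr m$ of $B$ such that $[U,X]=\rho(U)Y$ and $[U,Y]=-\rho(U)X$ for some real $\rho(U)\neq0$.

\begin{lemma}\label{axis}
If $B$ is stable, then no axis has its eigenvalue strictly between $a$ and $a'$, and any two commuting axes have the same eigenvalue.
\end{lemma}

\begin{proof}
Let $x$ be a linear combination of commuting axes, and extend $\rho$ linearly. Then $x$ is an equilibrium, and
\[
L_xX=(a\rho(x)-\rho(Bx))Y,\qquad L_xY=-(a'\rho(x)-\rho(Bx))X .
\]
So $L_x$ has a non-zero real eigenvalue if $\rho(Bx)/\rho(x)$ lies strictly between $a$ and $a'$. For one axis, this ratio is its eigenvalue. For two axes with different eigenvalues, it takes every real value.
\end{proof}

Let $E_{kl}$ be the matrix units, and put $A_{kl}=E_{kl}-E_{lk}$ and $S_{kl}=E_{kl}+E_{lk}$.

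\begin{lemma}\label{so}
Let $B$ be stable. Suppose that $\fr m$ contains a subalgebra $\fr{so}(n)$ in which each $A_{kl}$ is an eigenvector of $B$, with eigenvalue $b_{kl}$. If $n=3$, the $b_{kl}$ are not all distinct. If $n=4$, they do not form a path colouring.
\end{lemma}

\begin{proof}
For $n=3$, each $A_{kl}$ is an axis for the other two, so the middle eigenvalue would contradict Lemma \ref{axis}. For a path colouring we may assume $b_{12}\neq b_{34}$ and $b_{13}=b_{24}\neq b_{14}=b_{23}$. Then $A_{12}$ and $A_{34}$ are commuting axes for $(A_{13}-A_{24},A_{14}+A_{23})$ with different eigenvalues.
\end{proof}

\subsection{Forbidden patterns}
For the rest of this section, Assumption \ref{as} holds and $B$ is stable. The root planes of a subsystem generate a compact semisimple subalgebra, which we identify with its usual matrix model.

\begin{lemma}\label{forb}
The system $R$ contains no rainbow triangle, no path-coloured $A_3$ and no twisted $D_4$.
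\end{lemma}

\begin{proof}
None of these patterns can contain the colour $*$, by (\ref{star}) and Lemma \ref{pat}(i). The first two are then excluded by Lemma \ref{so}, applied to $\fr{so}(n)\subset\fr{su}(n)$.

For the third, normalise the colour of (\ref{tw}) to $1$ and the other colour to $-1$. Let $\fr{so}(8)$ act on $\mathbb C^4=\mathbb R^4\oplus i\mathbb R^4$, with the diagonal torus. In the subalgebra $\fr{so}(4)\oplus\fr{so}(4)$ we have $(A_{kl},\pm A_{kl})\in\fr m_{e_k\mp e_l}$. Hence $B$ commutes with the exchange of the two summands, and
\begin{gather*}
B(A_{kl},0)=(0,A_{kl})\quad(kl=12,14,34),\qquad B(A_{23},0)=-(0,A_{23}),\\
B(A_{24},0)=(A_{24},0),\qquad B(A_{13},0)=-(A_{13},0).
\end{gather*}
Put $x^\pm=A_{12}\pm A_{34}$, $y^\pm=A_{14}\pm A_{23}$ and $z^\pm=A_{42}\pm A_{13}$. For $w=x,y,z$ put
\[
w_1=(w^+,0),\quad w_2=(0,w^+),\quad w_3=(0,w^-),\quad w_4=(w^-,0).
\]
The four triples $(x_k,y_k,z_k)$ commute with one another, and each satisfies $[x_k,y_k]=2z_k$ and its cyclic permutations. The operator $B$ interchanges
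\[
x_1\leftrightarrow x_2,\quad x_3\leftrightarrow x_4,\quad y_1\leftrightarrow y_3,\quad y_2\leftrightarrow y_4,\quad z_1\leftrightarrow z_4,\quad z_2\leftrightarrow z_3 .
\]
The vectors $I=x_2+y_3+z_4$, $J=y_2+z_3+x_4$, $K=z_2+x_3+y_4$ satisfy the same bracket relations, and they commute with $Z=x_1+y_1+z_1$. Moreover $B$ interchanges $I\leftrightarrow Z$ and $J\leftrightarrow K$. So $I+Z$ and $I-Z$ are commuting axes for $(J+K,K-J)$ with eigenvalues $1$ and $-1$. This contradicts Lemma \ref{axis}.
\end{proof}

For $C_n$ we use quaternionic matrices, with the diagonal complex torus. Then $A_{kl}\in\fr m_{e_k-e_l}$, $\jj S_{kl}\in\fr m_{e_k+e_l}$ and $\jj E_{kk}\in\fr m_{2e_k}$.

\begin{lemma}\label{C2}
Suppose that, in a subsystem of type $B_2=C_2$, two orthogonal short roots have different colours. Then all its long roots have the same colour. This colour is one of those two, and it is not $*$.
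\end{lemma}

\begin{proof}
By (\ref{star}), no long root has colour $*$, and the claim holds if a short root has colour $*$. Otherwise $\jj E_{11}$ and $\jj E_{22}$ are commuting axes for $(A_{12},\jj S_{12})$, so $b(2e_1)=b(2e_2)$. Now apply Lemma \ref{so} to the copy of $\fr{so}(3)$ spanned by $A_{12}$, $\jj S_{12}$ and $\jj(E_{11}-E_{22})$.
\end{proof}

\begin{lemma}\label{C3}
In a subsystem of type $C_3$, let the pair $12$ be mixed, and put $c=b(2e_1)$. Then one of the following holds:

\noindent (a) the four roots $e_1\pm e_3$, $e_2\pm e_3$ have the same colour;

\noindent (b) after changing the signs of some $e_k$, all roots $e_k+e_l$ have colour $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{C2}, $c\neq*$. Suppose first that a second pair is mixed. By the same lemma, all long roots have colour $c$, and each mixed pair contains this colour. Renumber and change signs so that $13$ and $23$ are mixed and $b(e_1+e_3)=b(e_2+e_3)=c$. Assume that $d=b(e_1+e_2)\neq c$. As there is no rainbow triangle, $b(e_1-e_3)=b(e_2-e_3)=d$, and then $d\neq*$ by (\ref{star}). The vectors $\jj S_{12}$ and $\jj E_{33}$ are commuting axes for $(A_{13}+A_{23},\,\jj S_{13}+\jj S_{23})$, with eigenvalues $d$ and $c$. This contradiction proves (b).

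It remains to exclude the case in which $13$ and $23$ are pure and have different colours. As there is no rainbow triangle, these are the two colours $c,d$ of the pair $12$, and $d\neq*$ by (\ref{star}). After renumbering, changing signs and normalising, we have
\[
b=1\ \text{ on } e_1-e_2,\ e_2\pm e_3,\qquad b=0\ \text{ on } e_1+e_2,\ e_1\pm e_3,\ 2e_1,\ 2e_2 .
\]
The vector $x=A_{12}+A_{23}+\jj(S_{13}-E_{22})$ commutes with $Bx=A_{12}+A_{23}$. Put
\[
u_1=A_{12}-A_{23},\quad u_2=\jj S_{12},\quad u_3=\jj S_{23},\quad u_4=\jj(S_{13}-2E_{11}+2E_{22}).
\]
All these vectors lie in $\fr m$, whatever the colour of $2e_3$. We have $L_xy=[x-Bx,y]$ if $By=y$, and $L_xy=[y,Bx]$ if $By=0$. This gives
\[
L_xu_1=2u_2+2u_3,\quad L_xu_2=u_4,\quad L_xu_3=-u_1,\quad L_xu_4=-5u_2+3u_3 .
\]
On the span of $u_2,u_3$, the operator $L_x^2$ has characteristic polynomial $z^2+7z+16$. Its roots are not real, which contradicts stability.
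\end{proof}

\subsection{The root system $G_2$}

\begin{lemma}\label{G2}
A component of type $G_2$ is either exceptional, or has a proper subsystem outside which $b$ is constant.
\end{lemma}

\begin{proof}
Let $\pm\sigma_k$ be the short roots and $\pm\delta_k$ the long roots, with $\delta_k\perp\sigma_k$, $k=1,2,3$. Denote their colours by $s_k$ and $l_k$. The long roots form a subsystem, and so does $\{\pm\sigma_3,\pm\delta_3\}$. Hence we are done if, up to renumbering,
\begin{equation}\label{done}
s_1=s_2=s_3\qquad\text{or}\qquad s_1=s_2=l_1=l_2 .
\end{equation}
By (\ref{star}), this holds if $R_H$ contains a short root or all long roots. So we may assume that no colour, except possibly $l_3$, equals $*$.

In $\fr g_2=\fr{su}(3)\oplus\mathbb C^3$, consider the subalgebra $\fr{so}(3)\oplus\mathbb R^3$. Its standard basis, suitably scaled, consists of vectors $U_k\in\fr m_{\delta_k}$ and $V_k\in\fr m_{\sigma_k}$ such that $[U_k,V_k]=0$ and, for cyclic $(i,j,k)$,
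\[
[U_i,U_j]=U_k,\qquad [U_i,V_j]=[V_i,U_j]=V_k,\qquad [V_i,V_j]=3U_k-2V_k
\]
(see \cite[\S22.2]{FH}). Each $x=pU_k+qV_k\in\fr m$ is an equilibrium. For $i\ne k$ put
\[
M_i=\begin{pmatrix}p(l_i-l_k)&3q(s_i-s_k)\\ q(l_i-s_k)&p(s_i-l_k)-2q(s_i-s_k)\end{pmatrix}.
\]
Then $L_x$ maps the plane with basis $(U_i,V_i)$ to the plane with basis $(U_j,V_j)$ by $M_i$, and maps the second plane to the first by $-M_j$. So $M_iM_j$ has real non-negative eigenvalues. If $l_3=*$, these formulas remain valid for those $x$ and those basis vectors that lie in $\fr m$.

\emph{Step 1: we may assume $l_1=l_2$ and $s_1=s_2$.} If $l_3=*$, this follows from (\ref{star}). Otherwise, since the long triangle is not rainbow, we may assume $l_1=l_2=0$ and $l_3\in\{0,1\}$.

Let $l_3=0$. Taking $q=0$ gives $s_is_j\geq0$ for all $i\neq j$. If the $s_i$ were distinct, the middle one, $s_k$, would thus be non-zero. For $(p,q)=(0,1)$ we would get $\det M_iM_j=9s_k^2(s_i-s_k)(s_j-s_k)<0$. So two of the $s_i$ agree, and we renumber.

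Let $l_3=1$, and suppose that $s_1\neq s_2$. For $k=1$ and $q=1$ we have
\begin{align*}
\det M_2M_3&=3s_1(s_2-s_1)\big(s_3p^2-2(s_3-s_1)p\big)+\text{const},\\
\operatorname{tr}M_2M_3&=s_2s_3p^2-2\big(s_2(s_3-s_1)+s_3(s_2-s_1)\big)p+\text{const}.
\end{align*}
Both are non-negative for all $p$, and the same holds with $s_1,s_2$ exchanged. If $s_3=0$, the two determinants force $s_1=s_2=0$. Hence $s_3\neq0$. If $s_2=0$, the trace is linear in $p$ with slope $2s_1s_3\neq0$. Hence $s_2s_3>0$, and likewise $s_1s_3>0$. The leading coefficients of the two determinants now give $s_2>s_1$ and $s_1>s_2$, a contradiction.

\emph{Step 2.} Write $l=l_1=l_2$ and $s=s_1=s_2$, and renormalise so that $s_3=0$. By (\ref{done}) we may assume $s\neq0$ and $s\neq l$. For $k=1$ the first row of $M_2$ vanishes, and
\[
L_x^2V_3=-(s-l)(3sq^2+2spq-lp^2)V_3 .
\]
This quadratic form in $(p,q)$ must be semidefinite, so $s^2+3sl\leq0$. For $k=3$ and $q=1$, the matrix $M_1=M_2$ must have real eigenvalues. Hence
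\begin{equation}\label{disc}
(p(l-s)+2s)^2+12sl\geq0 .
\end{equation}
The value $p=0$ is always allowed, and it gives $s^2+3sl\geq0$. Thus $s=-3l$ and $sl<0$. If $l_3\neq*$, then every $p$ is allowed, and $p=2s/(s-l)$ violates (\ref{disc}). So $l_3=*$. Since $(b_1,b_2,b_3)=(s,s_3,l)$, the component is exceptional.
\end{proof}

\section{Colourings of simply laced root systems}\label{comb}

This section is purely combinatorial.

\begin{prop}\label{ade}
Let $R$ be an irreducible simply laced root system, with a colouring that has no rainbow triangle, no path-coloured $A_3$ and no twisted $D_4$. Then there is a colour $c$ such that the roots of the other colours generate a proper subsystem.
\end{prop}

\begin{proof}
Suppose that there is no such colour.

\emph{Step 1: reduction to two colours.} This step adapts the modular decomposition of Gallai. Call a subsystem $R_1$ a \emph{module} if $b(s_\alpha\gamma)=b(\gamma)$ for all $\alpha\in R_1$ and $\gamma\notin R_1$. The empty set is a module. Let $R_1$ be a maximal proper module. By our supposition, at least two colours occur outside $R_1$.

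Let $c$ be any of them, let $\Sigma$ be the set of roots of colour $c$ outside $R_1$, and put $R_2=\langle R_1\cup\Sigma\rangle$. If $\alpha\in\Sigma$ and $\gamma\notin R_2$, then neither $\gamma$ nor $s_\alpha\gamma$ has colour $c$. As there is no rainbow triangle, they have the same colour. The reflections in $R_1\cup\Sigma$ generate $W(R_2)$, so $R_2$ is a module, and hence $R_2=R$. The subsystem $\langle\Sigma\rangle$ is invariant under $W(R_1)$ and $W(\Sigma)$, hence under $W(R)$. Therefore $\langle\Sigma\rangle=R$.

Fix one such $c$. Call its roots red and all other roots blue. Both the red roots and the blue roots generate $R$. In a red--blue path or twisted pattern, all blue roots would have the same original colour, by Lemma \ref{pat}(i) and the absence of rainbow triangles. So these patterns do not occur in the red--blue colouring. We will use the absence of paths in the following form.
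\begin{itemize}
\item[(P)] If a base of an $A_3$ has a single colour, then one of the other three positive roots also has that colour.
\end{itemize}

\emph{Step 2: every root is a sum of two roots of the opposite colour.} Let $\Sigma'$ be the set of roots that are red or are sums of two red roots. We show that $\Sigma'$ is invariant under reflections in red roots. The only case to check is a root $\gamma+\alpha_3$, where $\gamma=\alpha_1+\alpha_2$ is blue and $\alpha_1,\alpha_2,\alpha_3$ are red. Here $(\gamma,\alpha_3)=-1$. After possibly exchanging $\alpha_1$ and $\alpha_2$, either $\alpha_3=-\alpha_2$, or $(\alpha_1,\alpha_2,\alpha_3)$ is a base of an $A_3$ with middle root $\alpha_2$. In the first case $\gamma+\alpha_3=\alpha_1$. In the second case, (P) shows that $\alpha_2+\alpha_3$ or $\gamma+\alpha_3$ is red. So $\gamma+\alpha_3\in\Sigma'$. Since the red roots generate $R$, we get $\Sigma'=R$. The same argument applies with the colours exchanged.

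\emph{Step 3: an extremal red root.} For a red root $\alpha$, let $u(\alpha)$ be the set of unordered pairs of blue roots with sum $\alpha$. Choose $\alpha$ with $|u(\alpha)|$ minimal. By Step 2, we can write $\alpha=\gamma+\gamma'$ with $\gamma,\gamma'$ blue, and $\gamma=\varepsilon+\varepsilon'$ with $\varepsilon,\varepsilon'$ red. Neither $\varepsilon$ nor $\varepsilon'$ equals $\alpha$, because $\gamma'$ is blue. As $(\gamma,\alpha)=1$, we may assume $(\varepsilon,\alpha)=1$. The roots $\alpha,\gamma,\varepsilon$ have pairwise products $1$, so they generate an $A_3$ in which
\[
\alpha=e_1-e_2,\qquad\gamma=e_1-e_3,\qquad\varepsilon=e_1-e_4 .
\]
Regard $\pm(e_k-e_l)$ as the edge $kl$. The edges $12,14,34$ are red, and $13,23$ are blue. By (P), the edge $24$ is red.

Let $w$ be the reflection in $e_2-e_4$, so that $w\varepsilon=\alpha$. We claim that $w$ maps $u(\varepsilon)$ into $u(\alpha)$. The image cannot contain $\{\gamma,\gamma'\}$, because $w\gamma'=e_3-e_4$ is red. So the claim contradicts the choice of $\alpha$ and finishes the proof.

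\emph{Step 4: proof of the claim.} Let $\{\xi,\xi'\}\in u(\varepsilon)$. These roots lie outside the above $A_3$, in which every decomposition of $\varepsilon$ involves a red root. Their products with $e_2-e_4$ add up to $1$, so we may assume $(\xi,e_2-e_4)=0$. Then $w\xi=\xi$, and we must show that $w\xi'$ is blue. We have $(\xi,\alpha)=(\xi,\varepsilon)=1$, and hence $(\xi,\gamma)\in\{0,1\}$. The Gram matrix of $\alpha,\gamma,\varepsilon,\xi$ leaves two possibilities.

If $(\xi,\gamma)=1$, these roots generate an $A_4$ with $\xi=e_1-e_5$ and $\xi'=e_5-e_4$. So the edges $15,45$ are blue. The edge $35$ is blue, since otherwise the red path with vertices $1,4,3,5$ violates (P). Then $25$ is blue, since otherwise the red path with vertices $3,4,2,5$ violates (P). Thus $w\xi'=e_5-e_2$ is blue.

If $(\xi,\gamma)=0$, they generate a $D_4$ with $\xi=e_1+e_3$ and $\xi'=-e_3-e_4$. Consider the following three bases of subsystems $A_3$.
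\[
\begin{array}{l|l}
\text{base}&\text{other positive roots}\\ \hline
e_1-e_4,\ e_4-e_3,\ -e_1-e_4& e_1-e_3,\ -e_1-e_3,\ -e_3-e_4\\
e_1+e_2,\ e_4-e_2,\ e_3-e_4& e_1+e_4,\ e_3-e_2,\ e_1+e_3\\
e_2+e_3,\ e_4-e_3,\ e_1-e_4& e_2+e_4,\ e_1-e_3,\ e_1+e_2
\end{array}
\]
By (P), the first row shows that $e_1+e_4$ is blue. The second row then shows that $e_1+e_2$ is blue. If $e_2+e_3$ were red, the third row would make $e_2+e_4$ red. The red roots of this $D_4$ would then be exactly those of (\ref{tw}), which is excluded. Thus $w\xi'=-e_2-e_3$ is blue.
\end{proof}

\section{Proof of Theorem \ref{class}}\label{pclass}

By Proposition \ref{rec}, it remains to prove (iii)$\Rightarrow$(iv) and (iv)$\Rightarrow$(i).

\subsection{From stability to chains}

\begin{prop}\label{top}
Let $B$ be stable, and let $R_0$ be an irreducible subsystem of $R$ that is not of type $G_2$. Then $b|_{R_0}$ is constant outside a proper subsystem of $R_0$.
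\end{prop}

\begin{proof}
If $R_0$ is simply laced, combine Lemma \ref{forb} with Proposition \ref{ade}.

\emph{Type $B_n$, $n\geq2$.} Let $D_{n+1}$ have coordinates $e_0,\dots,e_n$. Colour it by pulling back $b$ under the map $D_{n+1}\to B_n$ that sends $e_0$ to $0$. We check the hypotheses of Proposition \ref{ade}. By Lemma \ref{forb}, only subsystems involving the index $0$ need attention.

A triangle of this kind, or a $D_3$ on the indices $0,k,l$, maps into a $B_2$. By Lemma \ref{C2}, it is neither rainbow nor path-coloured. A subsystem $D_4$ is supported on four indices. If it is twisted, each of them belongs to a mixed pair, by Lemma \ref{pat}(ii). But all pairs $0k$ are pure.

There remains an $A_3$ on four indices. We may take it to be $\{e_k-e_l:0\leq k\neq l\leq3\}$. Suppose that it has a path colouring with colours $c,d$. Neither of them is $*$, by Lemma \ref{pat}(i). Both colours occur at the vertex $0$, say $b(e_1)=b(e_2)\neq b(e_3)$. Looking at the opposite edges, we get $b(e_2-e_3)\neq b(e_1-e_3)$. By Lemma \ref{C2}, the pairs $13$ and $23$ are pure. Since the long roots contain no rainbow triangle and no path-coloured $D_3$, the pair $12$ is pure as well.

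Now let $\fr{so}(7)$ act on $\mathbb R\oplus\mathbb C^3$, and consider $\fr{so}(\mathbb R\oplus\mathbb R^3)$. Here $A_{0k}\in\fr m_{e_k}$ and $A_{kl}\in\fr m_{e_k-e_l}+\fr m_{e_k+e_l}$. These are eigenvectors of $B$ whose eigenvalues form a path colouring, contrary to Lemma \ref{so}.

By Proposition \ref{ade}, for some colour $c$ the roots of the other colours generate a proper subsystem of $D_{n+1}$. It is invariant under $e_0\mapsto-e_0$, so it is the preimage of a proper subset $R'\subset B_n$. Every relation $\alpha+\beta=\gamma$ between roots of $B_n$ lifts to $D_{n+1}$. Hence $R'$ is a subsystem, and $b=c$ outside it.

\emph{Types $C_n$, $n\geq3$, and $F_4$.} The short roots form a simply laced root system $R_s$, of type $D_n$ and $D_4$ respectively. Its triangles are subsystems of $R$, so they are not rainbow. An $A_3$ in $R_s$ is either a subsystem of $R$, or the set of short roots of a subsystem $C_3$. In neither case is it path-coloured, by Lemmas \ref{forb} and \ref{C3}.

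Suppose that $R_s$ contains a twisted $D_4$. By Lemma \ref{pat}(ii), it has the form (\ref{tw}) in coordinates in which the $2e_k$ are long roots of $R_0$. Apply Lemma \ref{C3} to the indices $1,2,3$ and to the indices $1,2,4$. Both times (a) fails, so (b) holds. The pure pairs $13$ and $24$ then both have the colour $b(2e_1)$, a contradiction.

By Proposition \ref{ade}, for some colour $c$ the short roots of the other colours generate a proper subsystem $R_s'$ of $R_s$. Put
\[
R'=R_s'\cup\{\delta\in R_0\ \text{long}: s_\delta R_s'=R_s'\}.
\]
This is a proper subsystem of $R_0$. Indeed, adding a long root $\delta\in R'$ to a root amounts to applying $s_\delta$, which preserves $R'$. If a long root $\delta$ is a sum of two elements of $R_s'$, then $s_\delta R_s'\subseteq R_s\cap\mathbb ZR_s'=R_s'$, so $\delta\in R'$.

We are done unless some long root $\delta\notin R'$ has $b(\delta)\neq c$. In that case there is a short root $\alpha$ with $b(\alpha)\neq c$ and $\alpha'=s_\delta\alpha\notin R_s'$. Then $b(\alpha')=c$, so $\alpha,\alpha'$ form a mixed pair in a subsystem $C_2$ containing $\delta$. Let $\Gamma$ be the set of short roots that are neither in this $C_2$ nor orthogonal to it.

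Each $\gamma\in\Gamma$ spans a $C_3$ together with this $C_2$, and we apply Lemma \ref{C3} there. In case (b), the short roots of colour $b(\delta)$ would generate all short roots of the $C_3$, giving $\alpha'\in R_s'$. So (a) holds. The four roots in (a) include $\pm\gamma$, and they also generate $\alpha'$. Their common colour must therefore be $c$. Hence $b=c$ on $\Gamma$. Finally, $R_0\setminus\Gamma$ is a proper subsystem, of type $C_2\times C_{n-2}$ or $B_4$ respectively.
\end{proof}

Now assume (iii), and let $R^1$ be a component of $R$ that is not exceptional. Suppose that we have constructed a subsystem $R^i$ with $R^1\cap R_H\subsetneq R^i\subseteq R^1$. Choose an irreducible component $R_0$ of $R^i$ that is not contained in $R_H$. By Proposition \ref{top} or Lemma \ref{G2}, $b$ is constant on $R_0\setminus R'$ for a proper subsystem $R'$.

The set $R_0\setminus R'$ generates $R_0$, because $\fr k^\perp+[\fr k^\perp,\fr k^\perp]$ is an ideal for any subalgebra $\fr k$ of a compact Lie algebra. So the constant is not $*$, and $R'\supseteq R_0\cap R_H$. Let $R^{i+1}$ be obtained from $R^i$ by replacing $R_0$ with $R'$. The process ends at $R^1\cap R_H$, so $R^1$ is of chain type. This proves (iv).

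\subsection{From chains to products}
Assume (iv), and suppose first that all components are of chain type. Running through their chains one after another gives subsystems $R=R^1\supset\cdots\supset R^N=R_H$, with $b$ equal to a constant $c_i$ on $R^i\setminus R^{i+1}$. Put $c_0=0$ and $\fr k_i=\fr t+\sum_{\alpha\in R^i}\fr m_\alpha$. For $x\in\fr m$ let $x_i$ be its orthogonal projection to $\fr k_i$, and put
\begin{equation}\label{expl}
X_i=(c_i-c_{i-1})x_i\quad(i<N),\qquad X_N=Bx_N-c_{N-1}x_N .
\end{equation}
The forms $f_i(x)=\frac12Q(X_i,x_i)$ add up to $f_\mu$. Condition (\ref{go}) holds because $[X_i,x_i]=0$; for $i=N$, note that $x_N,X_N\in\fr t_0$. By Theorem \ref{form}, the geodesic with $\dot\gamma(0)=Bx$ is (\ref{prod}). Conjugating the factors gives the geodesics through the other points. This argument does not use the invertibility of $B$.

Now suppose that there are $r$ exceptional components. As $G_2$ is simply connected and has trivial centre, $G=G_2^r\times G'$. The group $H$ contains the product $SU(2)^r$ of the long-root subgroups. We use the classical identifications (see \cite{Ke})
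\[
V:=G_2/SU(2)=SO(7)/SO(5),\qquad G_2/U(2)=SO(7)/(SO(2)\times SO(5)).
\]
Here $V$ is the space of orthonormal $2$-frames in $\mathbb R^7$, and $U(2)/SU(2)$ acts on the right by rotating each frame in its own plane. Hence the action of $\widehat G=SO(7)^r\times G'$ on $G/SU(2)^r=V^r\times G'$ commutes with the right action of $HT$. It therefore descends to $G/H$.

For a compact group $K$ acting on $G/H$, with momentum map $\Phi_K$, put $C_K=\frac12|\Phi_K|^2$. This function Poisson commutes with all $K$-invariant functions, and its trajectories are $\exp(t\Phi_K(\xi))\cdot\xi$ (\cite{GS}). For each exceptional factor, $C_{G_2}$ and $C_{SO(7)}$ are quadratic Hamiltonians invariant under $G$ and under the right action of $T$. They vanish on the root planes of the other factors.

On the root planes of its own factor, $C_{G_2}$ has coefficients $(b_1,b_2,b_3)$ proportional to $(1,1,1)$. The coefficients of $C_{SO(7)}$ are those of the symmetric metric on $G_2/U(2)$. This metric is K\"ahler, so its eigenvalue on $\fr m_\alpha$ is $|\alpha(Z)|$ for some $Z$ in the centre of $\fr u(2)$. Thus $(\lambda_1,\lambda_2,\lambda_3)$ is proportional to $(1,2,3)$, and $(b_1,b_2,b_3)$ is proportional to $(6,3,2)$.

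The vectors $(1,1,1)$ and $(6,3,2)$ span the plane $b_1-4b_2+3b_3=0$. We can therefore write
\[
f_\mu=C+\widehat C+f',
\]
where $C$ and $\widehat C$ are linear combinations of the functions $C_{G_2}$ and $C_{SO(7)}$ respectively, and $f'$ vanishes on the root planes of the exceptional factors. All components are of chain type for $f'$. By the first case, its flow $\psi_t$ projects to orbits of products of one-parameter subgroups of $G$.

Pulled back to $V^r\times G'$, the function $f'$ depends only on the component in $T^*G'$ and on the momentum of the right action of $T$. So $f'$ is $\widehat G$-invariant. It follows that $C$, $\widehat C$ and $f'$ commute pairwise. Moreover, $f'$ conserves the momentum of $\widehat G$, and $\widehat C$ conserves the momentum of $G$. The geodesic flow is therefore
\[
\xi\mapsto\exp(tX)\exp(tY)\cdot\psi_t(\xi),
\]
where $X\in\fr g_2^r$ and $Y\in\fr{so}(7)^r$ depend only on $\xi$. This proves (i), together with the last assertions of the theorem.\qed

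\section{The number of factors and examples}\label{ex}

\subsection{Proof of Theorem \ref{sharp}}
Take $n$ so large that $n(n-1)\cdots(n-N+1)>n^{N-1}$. Let $\fr k_i=\fr u(n-i+1)$, $i=1,\dots,N$, be the upper left corners of $\fr u(n)$, and let $x_i$ be the projection of $x$ to $\fr k_i$. The form $f=\frac12\sum_iQ(x_i,x_i)$ is positive definite and invariant under the diagonal torus. By Theorem \ref{form}, the geodesics of the corresponding metric through $e$ are $\gamma(t)=\exp(tx_1)\cdots\exp(tx_N)$.

Every interlacing pattern occurs as the spectra of the corners of a Hermitian matrix. Choose $x$ so that the eigenvalues of these $N$ corners of $x/\sqrt{-1}$ are linearly independent over $\mathbb Q$. Then eigenvectors of consecutive corners are never orthogonal. Indeed, let $(v,v_0)$ be an eigenvector of $\left(\begin{smallmatrix}M&a\\a^*&a_0\end{smallmatrix}\right)$ with eigenvalue $\nu$, and let $u$ be an eigenvector of $M$ with eigenvalue $\nu'$. Then $(\nu-\nu')u^*v=(u^*a)v_0$. If a factor on the right vanished, the two corners would share an eigenvalue.

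Choose an eigenvalue $\nu_i$ of each corner, and let $P_i$ be its eigenprojection. By independence over $\mathbb Q$, the coefficient of the frequency $\nu_1+\cdots+\nu_N$ in the trigonometric polynomial $\gamma(t)$ is $P_1\cdots P_N$, which is non-zero. So $\gamma$ has at least $n(n-1)\cdots(n-N+1)$ frequencies. A product of $N-1$ one-parameter subgroups of $U(n)$ has at most $n^{N-1}$.\qed

\subsection{Examples}

\begin{example}\label{flag}
An invariant metric on $SU(n)/S(U(n_1)\times\cdots\times U(n_k))$ assigns a number $\lambda_{ij}$ to each edge of the complete graph on $k$ vertices. All its geodesics through the origin have the form (\ref{prod}) if and only if no three vertices carry a rainbow triangle and no four carry a path colouring. Necessity follows from Proposition \ref{rec} and Lemma \ref{forb}. Sufficiency follows by applying Proposition \ref{ade} repeatedly to $A_{k-1}$ and its subsystems. For instance, on $SU(4)/T$ the metrics with
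\[
\lambda_{12}=\lambda_{23}=\lambda_{34}\neq\lambda_{13}=\lambda_{14}=\lambda_{24}
\]
have only two eigenvalues, and yet they have geodesics that are not products of any number of one-parameter subgroups.
\end{example}

\begin{example}
Theorem \ref{form}, Proposition \ref{rec} and Lemma \ref{so} do not use Assumption \ref{as}. Hence the criterion of Example \ref{flag} also holds on $SO(n)/(SO(n_1)\times\cdots\times SO(n_k))$, where $n=n_1+\cdots+n_k$, for metrics that are scalar on each off-diagonal block. Taking all $n_i=1$ gives the criterion for every left-invariant metric on $SO(n)$ that is diagonal in the basis $A_{kl}$.
\end{example}

\end{document}
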